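# An elementary proof of the sixth-order thin-film limit for a Stokes layer under an elastic layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bukal and Muha proved that a thin three-dimensional Stokes layer, coupled to a thin three-dimensional elastic layer, is governed in the limit by a linear sixth-order equation. We give a short, self-contained proof under the same hypotheses and for the same range of exponents. It uses only integration by parts, Poincaré's inequality, mollification and weak compactness. We correct a constant and a sign in the original statement, and we determine the limiting translation of the solid. The same lemmas give their error estimates with a better rate.

## 1. Introduction

**Known results.** The separate limits are classical: see Bayada and Chambat [4] for the passage from Stokes flow to the Reynolds equation, and Ciarlet [5] for the passage from elasticity to plates. Panasenko and Stavre [9] and Ćurković and Marušić-Paloka [6] derived sixth-order equations for a two-dimensional fluid whose wall is already modelled as a plate.

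The simultaneous limit of two three-dimensional layers is due to Bukal and Muha [1, Theorem 1.1]. Their survey [2] reports the same method, and their later paper [3] treats a nonlinear problem with a one-dimensional wall. I know of no other proof of the theorem of [1].

**What is new.** Each of the four main steps of [1] is replaced by a short computation.

| Step | In [1] | Here |
|---|---|---|
| Sharp energy bound | Three successive estimates, using Korn and trace inequalities on thin domains | One exact identity (Lemma 1) |
| Compactness of displacements | Griso's decomposition and compactness theorem [7] | One weighted average (Lemma 3) |
| Pressure bound | Regularity theory and a Bogovskii operator on thin domains | An explicit test function (Lemma 4) |
| Limit equations | Identification of a warping field, then separate limit passages | One limit passage for fluid and plate, with no warping field |

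No result of [1] is used, and no Korn, Nečas or Bogovskii theorem is quoted. Theorem 1 is proved in Sections 3 and 4. Section 5 is a supplement on the error estimates [1, Theorem 1.2].

The scalings are those of [1, 4, 5], and horizontal differentiation of the equations also appears in [1]. The second-order correction of Kirchhoff–Love fields used in Section 4 is a classical device of plate theory, going back to Morgenstern [8].

## 2. The problem and the theorem

### Notation

Let $\omega=\mathbb R^2/\mathbb Z^2$, $\Omega_-=\omega\times(-1,0)$ and $\Omega_+=\omega\times(0,1)$. Points are written $(x,y)$ with $x\in\omega$, and $z=y-\frac12$.

A vector is split as $\phi=(\phi',\phi_3)$. The operators $\nabla$, $\operatorname{div}$, $\Delta$ and $e=\operatorname{sym}\nabla$ act in $x$ only, while $\operatorname{Div}\phi=\operatorname{div}\phi'+\partial_y\phi_3$. A dot denotes $\partial_t$. The trace at $y=0$ is $\phi|_0$, and $\langle\phi\rangle=\int_\omega\phi|_0\,dx$.

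We write $\|\cdot\|$ for the spatial $L^2$ norm and $\|\cdot\|_s$ for the norm of $L^s(0,T;L^2)$. Constants $C$ are independent of $h\in(0,1)$.

### The model

A Stokes fluid of density $\varrho_f>0$ and viscosity $\eta>0$ fills $\omega\times(-\varepsilon,0)$ and is driven by a volume force. A linearly elastic solid fills $\omega\times(0,h)$. Its density and Lamé constants are $h^{-\kappa}\varrho_s$, $h^{-\kappa}\mu$ and $h^{-\kappa}\lambda$, with $\varrho_s,\mu>0$ and $\lambda\ge0$.

Velocity and traction are continuous across the interface. The fluid sticks to the bottom, the top is traction-free, and all initial data vanish. As in [1], assume

$$\varepsilon=h^\gamma,\qquad \gamma,\kappa>0,\qquad \tau:=\kappa-3\gamma-3\le-1. \tag{1}$$

Stretch the layers to $\Omega_\mp$ and measure time in units of $h^\tau$. Denote the force by $f^h$ and the pressure by $P$. Write the fluid velocity as $(\varepsilon^2V',\varepsilon^3V_3)$ and the displacement as $(h^{\kappa-2}U',h^{\kappa-3}U_3)$.

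The standing hypotheses (A1) and (A2) of [1] imply

$$\|f^h\|_\infty+\|\nabla f^h\|_2\le C,\qquad \|\dot f^h\|_2\le Ch^\tau, \tag{2}$$

and we assume only (2).

Set

$$\delta=\varrho_f\varepsilon^2h^{-\tau},\qquad m=\varrho_sh^{-2\tau-2},\qquad \beta=\frac{\lambda}{2\mu+\lambda}.$$

Then $\delta\le C\varepsilon^2$ and $m\to\chi\varrho_s$, where $\chi=1$ if $\tau=-1$ and $\chi=0$ otherwise. Define

$$S(V)=\partial_yV'+\varepsilon^2\nabla V_3,\qquad G(U)=\frac{\partial_yU'+\nabla U_3}{h},\qquad N(U)=\frac{\partial_yU_3}{h^2}+\beta\operatorname{div}U',$$

and the forms

$$
\begin{aligned}
(V,\phi)_-&=\int_{\Omega_-}V'\cdot\phi'+\varepsilon^2V_3\phi_3,\qquad (U,\psi)_+=\int_{\Omega_+}h^2U'\cdot\psi'+U_3\psi_3,\\
D(V,\phi)&=\eta\int_{\Omega_-}S(V)\cdot S(\phi)+2\varepsilon^2\big(e(V'):e(\phi')+\partial_yV_3\,\partial_y\phi_3\big),\\
Q(\xi,\tilde\xi)&=2\mu\int_\omega e(\xi):e(\tilde\xi)+\beta\operatorname{div}\xi\operatorname{div}\tilde\xi,\\
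A(U,\psi)&=\int_0^1Q(U',\psi')\,dy+\int_{\Omega_+}\mu\,G(U)\cdot G(\psi)+(2\mu+\lambda)N(U)N(\psi),\\
L(\phi)&=\int_{\Omega_-}(f^h)'\cdot\phi'+\varepsilon f^h_3\phi_3 .
\end{aligned}
$$

Here $A$ is the usual elastic form, with the square completed in the vertical strain. We write $|\cdot|_\pm$ for the norms of $(\cdot,\cdot)_\pm$, and $D(V)=D(V,V)$, $A(U)=A(U,U)$. Expressions such as $A(\nabla U)$ are summed over the two horizontal derivatives.

Call $(\phi,\psi)\in H^1(\Omega_-)^3\times H^1(\Omega_+)^3$ *admissible* if $\phi=0$ at $y=-1$ and $\phi|_0=(\varepsilon h\psi',\psi_3)|_0$.

A *solution* is a triple

$$V\in L^2(0,T;H^1),\qquad P\in L^2(0,T;L^2),\qquad U\in L^\infty(0,T;H^1)\cap W^{1,\infty}(0,T;L^2)$$

such that

$$\operatorname{Div}V=0,\qquad V|_{y=-1}=0,\qquad V|_0=\partial_t(\varepsilon hU',U_3)|_0, \tag{3}$$

and, for every admissible pair,

$$\delta\frac{d}{dt}(V,\phi)_-+m\frac{d^2}{dt^2}(U,\psi)_++D(V,\phi)+A(U,\psi)-\int_{\Omega_-}P\operatorname{Div}\phi=L(\phi). \tag{4}$$

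The unknowns and the force are extended by zero to $t<0$, and (3)–(4) hold in distributions on $(-\infty,T)$. This encodes the initial conditions.

Equation (4) is the physical weak formulation tested with $(\phi'/\varepsilon,\phi_3)$ in the fluid and $(h\psi',\psi_3)$ in the solid. In particular, the solutions considered in [1] are solutions in this sense.

**Theorem 1.** *Assume (1) and (2), and let $(V,P,U)$ be a solution for each $h$. Then $\langle U_3\rangle=0$. Every sequence $h\to0$ has a subsequence along which $f^h\overset{*}{\rightharpoonup}f$ in $L^\infty(0,T;L^2)$ and*

$$
\begin{aligned}
&(V',\varepsilon V_3)\rightharpoonup(v,0),\quad \partial_y(V',\varepsilon V_3)\rightharpoonup(\partial_yv,0),\quad P\rightharpoonup p&&\text{in }L^2(0,T;L^2(\Omega_-)),\\
&U-\langle U\rangle\overset{*}{\rightharpoonup}(-z\nabla w,\,w)&&\text{in }L^\infty(0,T;H^1(\Omega_+)),\\
&b^h:=\varepsilon h\,\partial_t\langle U'\rangle\rightharpoonup b&&\text{in }L^2(0,T).
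\end{aligned}
$$

*Here $w\in L^\infty(0,T;H^2(\omega))$, $b\in L^\infty(0,T)^2$, and $p$ is independent of $y$. Put*

$$B=\frac{\mu(\mu+\lambda)}{3(2\mu+\lambda)},\qquad F=-\frac{y+1}{\eta}\int_{-1}^0 s\,f'(x,s,t)\,ds-\frac1\eta\int_{-1}^y(y-s)f'(x,s,t)\,ds.$$

*Then, in distributions,*

$$v=\frac{y(y+1)}{2\eta}\nabla p+F+(1+y)b, \tag{5}$$

$$p=\chi\varrho_s\ddot w+B\Delta^2w, \tag{6}$$

$$\dot w-\frac{\chi\varrho_s}{12\eta}\Delta\ddot w-\frac{B}{12\eta}\Delta^3w=-\operatorname{div}\int_{-1}^0F\,dy,\qquad w(0)=0,\quad\chi\dot w(0)=0. \tag{7}$$

*Moreover, with $g(t)=\int_{\Omega_-}(1+y)f'$,*

$$
\begin{cases}
\eta b=g&\text{if }\kappa<2\gamma+2,\\
\varrho_s\dot b+\eta b=g,\quad b(0)=0&\text{if }\kappa=2\gamma+2,\\
b=0&\text{if }\kappa>2\gamma+2.
\end{cases} \tag{8}
$$

*If the whole family $f^h$ converges weakly, no subsequence is needed.*

### Relation to the statement in [1]

In the notation of [1], $w=w_3$, $b_\alpha=\partial_ta_\alpha$, and the translations are $a_\alpha(h)=h^{\kappa-2}\langle U_\alpha\rangle$. Law (8) and the last sentence of the theorem are additions. The first case of (8) appears in [1, Section 4] as part of the construction of approximate solutions.

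The statement in the arXiv version of [1] contains two computational slips, which are corrected above.

* **The bending constant** is printed as $8B$. The limit variational equation in [1, Section 3.2] itself gives $B$, because $\int_0^1z^2\,dy=\frac1{12}$. For the force $(\sin2\pi x_1,0,0)$, equation (7) forces $\Delta^2w\ne0$, so the two constants cannot both be right.
* **The function $F$** is printed with the opposite sign. The limit momentum equation, both in [1] and below, requires $-\eta\partial_y^2F=f'$.

## 3. Uniform bounds

**Lemma 1.** *If $V\in H^1(\Omega_-)^3$, $\operatorname{Div}V=0$ and $V=0$ at $y=-1$, then*

$$|V|_-^2=-2\int_{\Omega_-}y\,V'\cdot S(V).$$

*Consequently $|V|_-\le2\|S(V)\|\le CD(V)^{1/2}$.*

*Proof.* Integrate by parts. There are no boundary terms, since $y=0$ on the top and $V=0$ on the bottom. We get

$$-2\int yV'\cdot\partial_yV'=\int|V'|^2,$$

$$-2\int yV'\cdot\nabla V_3=2\int yV_3\operatorname{div}V'=-2\int yV_3\,\partial_yV_3=\int V_3^2 .$$

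Add $\varepsilon^2$ times the second line to the first. ∎

Define the energy and the energy seminorm by

$$\mathcal E=\delta|V|_-^2+m|\dot U|_+^2+A(U),\qquad [V,U]^2=\operatorname*{ess\,sup}_{0<t<T}\mathcal E+\int_0^TD(V)\,dt.$$

**Lemma 2.** *Solutions satisfy*

$$[V,U]+[\nabla V,\nabla U]\le C,\qquad \delta\,[\dot V,\dot U]\le C\varepsilon,\qquad \|V\|_2+\|\partial_yV\|_2\le C.$$

*Proof.* Mollify in $x$, and in $t$ with a probability kernel $\theta$ supported in a short interval of positive times. This produces a solution for the mollified force that is smooth in $(x,t)$ and zero for $t\le0$. Its derivatives in $x$ and $t$ are again solutions. By weak lower semicontinuity it suffices to estimate these mollified solutions.

The pair $(V,\dot U)$ is admissible, so (4) gives

$$\tfrac12\dot{\mathcal E}+D(V)=L(V).$$

Suppose the force is split as $g_1+g_2$. Then $|L(V)|\le(\|g_1\|+\|g_2\|)\,|V|_-$. Use Lemma 1 for the first term and $\delta|V|_-^2\le\mathcal E$ for the second. Integration in time yields

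$$[V,U]\le C\big(\|g_1\|_2+\delta^{-1/2}\|g_2\|_1\big). \tag{9}$$

Applying (9), with $g_2=0$, to the solution and its horizontal derivatives proves the first bound.

The time derivative of $\theta*f^h$ is $\theta*(\mathbf 1_{t>0}\dot f^h)+\theta(t)f^h(0)$. Take these two terms, mollified in $x$, as $g_1$ and $g_2$. By (2) and (9),

$$\delta[\dot V,\dot U]\le C(\delta h^\tau+\delta^{1/2})\le C\varepsilon.$$

Finally, Lemma 1 applied to $\nabla V$ gives $\|\nabla V'\|_2+\varepsilon\|\nabla V_3\|_2\le C$. This bounds $\partial_yV'=S(V)-\varepsilon^2\nabla V_3$ and $\partial_yV_3=-\operatorname{div}V'$. Integration from $y=-1$ then bounds $V$. ∎

We can now collect the small fluid terms once and for all. Equation (4) reads

$$m\frac{d^2}{dt^2}(U,\psi)_++A(U,\psi)+\int_{\Omega_-}\Big(\eta\,\partial_yV'\cdot\partial_y\phi'-P\operatorname{Div}\phi-(f^h)'\cdot\phi'\Big)+R(\phi)=0, \tag{10}$$

where

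$$
\begin{aligned}
R(\phi)={}&\delta(\dot V,\phi)_--\varepsilon\int f_3^h\phi_3\\
&+\eta\varepsilon^2\int\Big(\nabla V_3\cdot\partial_y\phi'-\phi_3\operatorname{div}S(V)+2e(V'):e(\phi')+2\partial_yV_3\,\partial_y\phi_3\Big).
\end{aligned}
$$

Let $\|\phi\|_*=\|\phi'\|_{H^1}+\|\phi_3\|+\|\partial_y\phi_3\|$. Lemmas 1 and 2 give

$$|R(\phi)|\le k(t)\|\phi\|_*,\qquad \|k\|_{L^2(0,T)}\le C\varepsilon, \tag{11}$$

with $k=C\big(\delta D(\dot V)^{1/2}+\varepsilon D(V)^{1/2}+\varepsilon D(\nabla V)^{1/2}+\varepsilon\|f^h\|\big)$.

For the remaining two bounds we use the weight $\rho(y)=6|y|(1-|y|)$. It vanishes at $y=0,\pm1$ and has integral $1$ across each layer.

**Lemma 3.** *For any $U\in H^1(\Omega_+)^3$,*

$$\|U-\langle U\rangle\|_{H^1}^2\le C\big(A(U)+A(\nabla U)\big)$$

*whenever the right side is finite.*

*Proof.* By mollification, assume $U$ is smooth in $x$. Put $J^2=A(U)+A(\nabla U)$. Integration by parts on the torus gives $2\|e(U')\|^2=\|\nabla U'\|^2+\|\operatorname{div}U'\|^2$. Hence, by the definition of $A$,

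$$\|\nabla U'\|+\|G(U)\|+h^{-2}\|\partial_yU_3\|\le CA(U)^{1/2}. \tag{12}$$

Multiply $\nabla U_3=hG(U)-\partial_yU'$ by $\rho$ and integrate in $y$. Since $\partial_y\rho=-12z$ on $(0,1)$,

$$\nabla\int_0^1\rho\,U_3\,dy=\int_0^1\big(h\rho\,G(U)-12z\,U'\big)\,dy. \tag{13}$$

Let $W=\int_0^1\rho\,U_3\,dy$. Taking the divergence of (13) gives $\|\Delta W\|\le CJ$, and so $\|\nabla W\|\le CJ$. Also, by (12) applied to $\nabla U$,

$$\|\nabla U_3-\nabla W\|\le\|\partial_y\nabla U_3\|\le CJ.$$

Thus $\nabla U_3$ and $\partial_yU'=hG(U)-\nabla U_3$ are bounded by $CJ$. All first derivatives are now controlled, and Poincaré's inequality finishes the proof. ∎

**Lemma 4.** *Solutions satisfy $\int_\omega U_3\,dx=0$ at every height, and $\|P\|_2\le C$.*

*Proof.* Let $Z(y,t)=\int_\omega U_3\,dx$. By (3), $\int_\omega V_3\,dx=0$ at every height, and hence $Z|_0=0$. After mollifying in time, we may therefore test (4) with $\phi=0$ and $\psi=(0,\dot Z)$. This shows that

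$$m\|\dot Z\|^2+(2\mu+\lambda)h^{-4}\|\partial_yZ\|^2$$

is constant in time. It vanishes initially, so $Z=0$.

Given a smooth function $q$ on $\overline{\Omega_-}$, let $c=\int_{\Omega_-}q$ and solve $\Delta\varphi=\int_{-1}^0q\,dy-c$ on $\omega$. Set

$$\phi'=\rho\nabla\varphi,\qquad \phi_3=\int_{-1}^y(q-\operatorname{div}\phi')\,ds,\qquad \psi=(0,c).$$

Then $\operatorname{Div}\phi=q$ and $\phi|_0=(0,c)$, so the pair is admissible. Since $\|\nabla^2\varphi\|=\|\Delta\varphi\|$, we have $\|\phi\|_*\le C\|q\|$.

Both solid terms in (10) vanish, because $\psi$ is constant and $Z=0$. Thus, for almost every $t$,

$$\int_{\Omega_-}Pq=\int_{\Omega_-}\big(\eta\,\partial_yV'\cdot\partial_y\phi'-(f^h)'\cdot\phi'\big)+R(\phi). \tag{14}$$

Letting $q$ run through a countable dense set gives $\|P\|\le C(\|\partial_yV'\|+\|f^h\|+k)$ for almost every $t$. Now use Lemma 2 and (11). ∎

## 4. Proof of Theorem 1

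By (2) and Lemmas 2–4, we can choose a subsequence along which

* $f^h\overset{*}{\rightharpoonup}f$ in $L^\infty(0,T;L^2)$;
* $V'$, $\partial_yV'$ and $P$ converge weakly in $L^2(0,T;L^2)$ to $v$, $\partial_yv$ and $p$;
* $U-\langle U\rangle\overset{*}{\rightharpoonup}u$ in $L^\infty(0,T;H^1)$.

Moreover $\varepsilon V_3$ and $\varepsilon\partial_yV_3$ tend to zero strongly. The traces of $V'$ and $U-\langle U\rangle$ on horizontal faces converge weakly, so $\langle u\rangle=0$.

All identities below hold in distributions on $(-\infty,T)$, and all functions vanish for $t<0$.

**Step 1: the constraints.** By (12), $\partial_yu_3=0$ and $\partial_yu'+\nabla u_3=0$. Hence

$$u=(\bar u-z\nabla w,\,w),$$

with $\bar u$ and $w$ independent of $y$. Since $u\in L^\infty(0,T;H^1)$, both $\bar u$ and $\nabla w$ lie in $L^\infty(0,T;H^1(\omega))$.

By (3), $b^h=\langle V'\rangle$, which converges weakly to $b:=\langle v\rangle$. Also by (3),

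$$V'|_0=b^h+\varepsilon h\,\partial_t\big(U'-\langle U'\rangle\big)|_0,\qquad \partial_tU_3|_0=-\operatorname{div}\int_{-1}^0V'\,dy.$$

In the limit we obtain

$$v|_{y=-1}=0,\qquad v|_0=b,\qquad \dot w+\operatorname{div}\int_{-1}^0v\,dy=0. \tag{15}$$

**Step 2: the momentum equations.** For smooth $\xi:\omega\to\mathbb R^2$ and $\zeta:\omega\to\mathbb R$, define $\psi=K(\xi,\zeta)$ by

$$\psi'=\xi-z\nabla\zeta,\qquad \psi_3=\zeta-h^2\beta\int_0^y\operatorname{div}\psi'\,ds.$$

Then $N(\psi)=0$ and $G(\psi)=O(h)$. For this reason the limits of $N(U)$ and $G(U)$ are never needed.

We have $\int_0^1z\,dy=0$, $\int_0^1z^2\,dy=\frac1{12}$ and $2\mu(1+\beta)=12B$. Therefore

$$A(U,\psi)\to Q(\bar u,\xi)+\tfrac1{12}Q(\nabla w,\nabla\zeta)=Q(\bar u,\xi)+B\int_\omega\Delta w\,\Delta\zeta.$$

The horizontal part of the solid inertia is the time derivative of $mh^2\int\dot U'\cdot\psi'$. This quantity is $O(h\sqrt m)$ by Lemma 2, so it disappears in the limit.

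Let $\phi$ be smooth, with $\phi=0$ at $y=-1$ and $\phi|_0=(0,\zeta)$. Insert the admissible pair

$$\big(\phi+\varepsilon h(1+y)(\psi'|_0,0),\ \psi\big)$$

in (10) and let $h\to0$. By (11),

$$
\begin{aligned}
&\chi\varrho_s\frac{d^2}{dt^2}\int_\omega w\zeta+B\int_\omega\Delta w\,\Delta\zeta+Q(\bar u,\xi)\\
&\qquad+\int_{\Omega_-}\big(\eta\,\partial_yv\cdot\partial_y\phi'-p\operatorname{Div}\phi-f'\cdot\phi'\big)=0.
\end{aligned}
$$

We make three choices in this identity.

* Take $\phi=0$ and $\zeta=0$. Then $Q(\bar u,\xi)=0$ for all $\xi$, so $\nabla\bar u=0$. Since $\langle u\rangle=0$, it follows that $\bar u=0$.
* Take $\xi=0$, $\zeta=0$ and $\phi$ compactly supported. Then $\partial_yp=0$ and $-\eta\partial_y^2v+\nabla p=f'$.
* Take $\xi=0$ and $\phi=(0,(1+y)\zeta)$. This gives (6).

The function $F$ solves $-\eta\partial_y^2F=f'$ and vanishes at $y=-1$ and $y=0$. Integrating the equation for $v$ twice in $y$, with the boundary values (15), gives (5). Substituting (5) in the last equation of (15) gives

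$$\dot w-\frac1{12\eta}\Delta p=-\operatorname{div}\int_{-1}^0F\,dy.$$

Together with (6), this is the equation in (7).

By (15) and (6), both $\dot w$ and $\chi\ddot w$ lie in $L^2(-\infty,T;H^{-2}(\omega))$. So $w$ and $\chi\dot w$ are continuous in time and vanish at $t=0$.

**Step 3: the translation.** For $c\in\mathbb R^2$, test (10) with $\phi=((1+y)c,0)$ and $\psi=(c/(\varepsilon h),0)$. Put

$$M=m/\varepsilon^2=\varrho_sh^{2(2\gamma+2-\kappa)}.$$

We obtain

$$M\frac{d^2}{dt^2}\Big(\varepsilon h\int_{\Omega_+}U'\Big)+\eta b^h\to g.$$

Since $U'-\langle U'\rangle$ is bounded, $\frac d{dt}\big(\varepsilon h\int_{\Omega_+}U'\big)\to b$ in distributions.

If $\kappa\le2\gamma+2$, then $M\to0$ or $M=\varrho_s$, which gives the first two cases of (8). Otherwise $M\to\infty$, and division by $M$ gives $\dot b=0$. Then $b=0$, because $b$ vanishes for $t<0$. In every case $b\in L^\infty$, since $g\in L^\infty$.

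Finally, (7) is a linear ordinary differential equation with zero initial data for each Fourier coefficient of $w$. So $f$ determines $w$, and then $b$, $p$ and $v$. This proves the last assertion of the theorem. ∎

## 5. Supplement: error estimates

The error estimates in [1] are proved for $\max\{2\gamma+1,\frac74\gamma+\frac32\}\le\kappa<2\gamma+2$. They assume unspecified additional regularity of the force and the solutions. Here the regularity assumption concerns only the force, and the lower restriction on $\kappa$ is removed.

**Theorem 2.** *Let $0<\kappa<2\gamma+2$, and let $f^h=f\in C^\infty(\omega\times[0,T];L^2(-1,0)^3)$. With $r=\varepsilon+h+h^{2\gamma+2-\kappa}$,*

$$\|(V'-v,\varepsilon V_3)\|_2+\|\partial_y(V'-v)\|_2+\|P-p\|_2+\big\|U-\langle U\rangle-(-z\nabla w,w)\big\|_{L^\infty(0,T;H^1)}\le Cr.$$

On the original thin domains, the errors are therefore $O(\varepsilon^{5/2}r)$ for the velocity and $O(\varepsilon^{1/2}r)$ for the pressure. They are $O(h^{\kappa-5/2}r)$ for the vertical displacement, and $O(h^{\kappa-3/2}r)$ for the horizontal displacement modulo translations.

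When $\kappa\ge2\gamma+1$, we have $r\le3h^{\min\{\gamma,\,2\gamma+2-\kappa\}}$. This gives all four estimates of [1, Theorem 1.2] for the corrected model, with $\gamma$ in place of $\gamma/2$.

*Proof.* Here $\chi=0$ and $\sqrt M\le Cr$. Solving (7) by Fourier series shows that $w$, $p$, $b$ and $v$ are smooth in $(x,t)$ up to $t=0$. From (5)–(8),

$$\int_\omega w=\int_\omega p=0,\qquad \langle\partial_yv\rangle=0.$$

**Comparison fields.** Let $a(t)=\int_0^tb$ and define

$$\tilde U=K\Big(\frac a{\varepsilon h},w\Big),\qquad \tilde V'=v+\frac{\varepsilon h}2(1+y)(1+3y)\nabla\dot w,\qquad \tilde V_3=-\int_{-1}^y\operatorname{div}\tilde V'\,ds.$$

These fields satisfy (3) on $(0,T)$, by (15) and $\int_{-1}^0(1+y)(1+3y)\,dy=0$. Also $\tilde U(0)=0$ and $m|\partial_t^j\tilde U|_+^2\le CM$ for $j=1,2$. We compute their residual in (4) for an admissible pair with $\operatorname{Div}\phi=0$.

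**Fluid residual.** We have $\|S(\tilde V)-\partial_yv\|\le C\varepsilon$, and

$$\int f_3\phi_3=\int\nabla f_3\cdot\int_{-1}^y\phi'\,ds,\qquad \int\partial_yv\cdot\nabla\phi_3=-\int\phi_3\operatorname{div}\partial_yv.$$

Apply Lemma 1 to $\phi$. Up to an error $O(\varepsilon)D(\phi)^{1/2}$, the expression $\delta(\partial_t\tilde V,\phi)_-+D(\tilde V,\phi)-L(\phi)$ then equals

$$\int_{\Omega_-}\big(\eta\,\partial_yv\cdot\partial_y\phi'-f'\cdot\phi'\big)=-\int_\omega p\,\psi_3|_0+\eta\varepsilon h\int_\omega(\partial_yv\cdot\psi')|_0. \tag{16}$$

Identity (16) follows from $-\eta\partial_y^2v+\nabla p=f'$ and $\operatorname{Div}\phi=0$.

**Solid residual.** Since $N(\tilde U)=0$, integration by parts in $x$ and identity (13) for $\psi$ give

$$A(\tilde U,\psi)=\int_{\Omega_+}\big(12Bz\,\nabla\Delta w\cdot\psi'+\mu\,G(\tilde U)\cdot G(\psi)\big)=\int_\omega p\,\psi_3|_0+\ell(\psi), \tag{17}$$

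where

$$\ell(\psi)=\int_{\Omega_+}\big(hB\rho\,\nabla\Delta w+\mu\,G(\tilde U)\big)\cdot G(\psi)+\rho\,p\,(\psi_3-\psi_3|_0).$$

By (12), $|\ell(\psi)|+|\dot\ell(\psi)|\le ChA(\psi)^{1/2}$. The pressure terms in (16) and (17) cancel.

**Energy of the difference.** Let $X=V-\tilde V$ and $Y=U-\tilde U$. Lemmas 2 and 3, applied with the forces $f$ and $\nabla f$, show that $\dot V,\ddot U\in L^\infty(0,T;L^2)$ and $\dot U\in L^\infty(0,T;H^1)$ for fixed $h$. We may therefore test the equation for the difference with $(X,\dot Y)$. Its energy satisfies $\mathcal E(0)\le C(\delta+M)$ and

$$\tfrac12\dot{\mathcal E}+D(X)\le C\varepsilon D(X)^{1/2}+C\sqrt{M\mathcal E}-\ell(\dot Y)-\eta\varepsilon h\int_\omega(\partial_yv\cdot\dot Y')|_0.$$

Integrate in time, by parts in the last two terms, using $Y(0)=0$. The $\ell$ term contributes at most $Ch[X,Y]$. In the last term we may replace $Y'$ by $Y'-\langle Y'\rangle$, since $\langle\partial_yv\rangle=0$. That field is bounded in $L^\infty(0,T;H^1)$, so the term contributes $O(\varepsilon h)$. Hence

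$$[X,Y]^2\le Cr^2+Cr[X,Y],\qquad\text{so}\qquad [X,Y]\le Cr.$$

The same argument with the force $\nabla f$ gives $[\nabla X,\nabla Y]\le Cr$. Lemmas 1 and 3, together with $\partial_yX'=S(X)-\varepsilon^2\nabla X_3$, now give the velocity and displacement estimates.

**Pressure.** Take $q$ and $\phi$ as in Lemma 4. Since $\phi'$ vanishes on both faces and $\int_\omega p=0$, the limit equation gives

$$\int_{\Omega_-}pq=\int_{\Omega_-}\big(\eta\,\partial_yv\cdot\partial_y\phi'-f'\cdot\phi'\big).$$

Subtracting this from (14) and using (11), we get $\|P-p\|_2\le C\big(\|\partial_y(V'-v)\|_2+\varepsilon\big)\le Cr$. ∎
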